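\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent\ignorespaces}

\title{Disjoint holes and polynomial $\chi$-boundedness: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a graph does not have $k$ holes that are pairwise disjoint and joined by no edges. Chudnovsky, Scott, Seymour and Spirkl proved that its chromatic number is bounded by a polynomial in its clique number. They showed this even when only odd holes and four-holes are counted, and also when only long holes and copies of $K_{s,s}$ are counted. We give one short proof of these theorems. In place of their largest ``template'', it uses a set of vertices that maximizes a multiple of its size minus its number of nonadjacent pairs.
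\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $\chi(G)$ and $\omega(G)$ stand for the chromatic number and clique number of $G$. A class of graphs is {\em poly-$\chi$-bounded} if there is a polynomial $\phi$ with $\chi(G)\le\phi(\omega(G))$ for all its members $G$. A {\em hole} is an induced cycle with at least four vertices, and a {\em copy} of $H$ is an induced subgraph isomorphic to $H$. Two subgraphs, or sets of vertices, are {\em anticomplete} if they are disjoint and no edge joins them.

Scott and Seymour~\cite{ind7} bounded $\chi$ in terms of $\omega$ for graphs without $k$ pairwise anticomplete odd holes. Their bound is far from polynomial, and in general a bound of this kind does not imply a polynomial one~\cite{BDW}. Chudnovsky, Scott, Seymour and Spirkl~\cite{poly7} found that polynomial bounds do hold once four-holes are counted as well:

\begin{thm}\label{odd}
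Let $k\ge1$. The graphs without $k$ pairwise anticomplete holes, each of length four or of odd length, form a poly-$\chi$-bounded class.
\end{thm}

\begin{thm}\label{long}
Let $k\ge1$ and $\ell\ge4$. The graphs without $k$ pairwise anticomplete holes, each of length four or of length at least $\ell$, form a poly-$\chi$-bounded class.
\end{thm}

The second statement is the case $s=2$ of their third:

\begin{thm}\label{bip}
Let $k,s\ge1$ and $\ell\ge4$. The graphs without $k$ pairwise anticomplete induced subgraphs, each a copy of $K_{s,s}$ or a hole of length at least $\ell$, form a poly-$\chi$-bounded class.
\end{thm}

(If $k=0$ or $s=0$ these classes are empty.) Our aim is a simpler proof of all three.

The argument of~\cite{poly7}, the only one we know of, has two stages. The first grows a ``template'', a sequence of up to $\omega(G)$ sets that shrink as the sequence lengthens, and classifies the other vertices by where they first attach badly to it. One possible outcome is a pair of sets called a ``sprinkling''. The second stage treats that outcome, once for odd holes and once for long holes, by constructing two anticomplete sets of large chromatic number.

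We replace the first stage by a single extremal choice and a pigeonhole argument. In place of the second, one paragraph finds a bounded set of vertices whose non-neighbours have small chromatic number, and it serves for both kinds of hole. Sprinklings are not needed, and neither are anticomplete sets of large chromatic number.

Apart from Ramsey's theorem we quote three results, \ref{perfect}, \ref{shortestodd} and \ref{bonamy}, and all three are quoted in~\cite{poly7} too. No result proved in~\cite{poly7} is assumed. We do keep its induction on $k$ and several of its observations, which are credited where they occur (with the numbering of the arXiv version).

\section{Small sets that almost dominate}

For $X\subseteq V(G)$, we abbreviate $\chi(G[X])$ to $\chi(X)$. Let $N(X)$ be the set of vertices adjacent to every member of $X$, and let $M(X)$ be the set of vertices outside $X$ with no neighbour in $X$; thus $M(\emptyset)=V(G)$. We write $N(v)$, $M(v)$ and $M(H)$ when $X$ is $\{v\}$ or the vertex set of a subgraph $H$. Here is our main tool, which is proved in the next section.

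\begin{thm}\label{tool}
For all integers $s,q\ge1$ there is an integer $b\ge 1$ such that the following holds. Let $w\ge2$ and $p\ge1$ be integers, and let $G$ be a graph with $\omega(G)\le w$, such that
\begin{itemize}
\item $\chi(M(H))\le p$ for every copy $H$ of $K_{s,s}$ in $G$; and
\item every $A\subseteq V(G)$ has a subset $Z$ with $|Z|\le q$ and $\chi(A\cap M(Z))\le p$.
\end{itemize}
Then $\chi(G)\le w^bp$.
\end{thm}

In passing, this gives the theorem of~\cite{poly7} that complete bipartite graphs are ``self-isolating''. Let $s\ge s'$, and suppose that $\chi(M(H))\le p$ for every copy $H$ of $K_{s,s'}$, and that every set with chromatic number more than $p$ contains such a copy. Then both hypotheses hold with $q=2s$, and so $\chi(G)\le w^bp$.

To apply \ref{tool} to holes, fix a class $\mathcal F$ of connected graphs, and call a copy of a member of $\mathcal F$ a {\em piece}. We say that $\mathcal F$ is {\em tame} if, for some integer $c\ge1$, the following hold for every integer $w\ge2$ and every graph $G$ with $\omega(G)\le w$.
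\begin{itemize}
\item[(T1)] If $G$ has no piece, then $\chi(G)\le w^c$.
\item[(T2)] If $G$ has a piece, and $\chi(N(v))\le n$ for every vertex $v$, then $\chi(V(G)\setminus M(H))\le cn$ for some piece $H$.
\item[(T3)] If $G$ has no piece with at most $c$ vertices, and $v\in V(G)$, then every piece of $G[M(v)]$ has a vertex with fewer than $w^c$ neighbours in $N(v)$.
\end{itemize}
Each condition remains true when $c$ is increased, so they can be checked separately.

\begin{thm}\label{reduction}
Let $\mathcal F$ be tame, with $K_{s,s}\in\mathcal F$ for some $s\ge1$. Then there is an integer $a$ such that, for all integers $k\ge1$ and $w\ge2$, every graph $G$ with $\omega(G)\le w$ and without $k$ pairwise anticomplete pieces satisfies $\chi(G)\le w^{ak}$.
\end{thm}
\noindent{\bf Proof, assuming \ref{tool}.}\ \
Let $c$ be as above, let $b$ be given by \ref{tool} with $q=c$, and let $a=b+3c$. We use induction on $k$, the case $k=1$ following from (T1). Let $k\ge2$ and $p=w^{a(k-1)}$. By the inductive hypothesis, $\chi(M(H))\le p$ for every piece $H$, and every set with chromatic number more than $p$ contains a piece. Put $t=w^c$ and $n=t(p+1)$.

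\step{1}{There exists $Z\subseteq V(G)$ with $|Z|\le c$ and $\chi(M(Z))\le cn+p$.}
We may assume that $\chi(G)>cn+p$, since otherwise $Z=\emptyset$ will do. We may also assume that no piece has at most $c$ vertices, since otherwise its vertex set will do. Now $G$ has a piece, and $\chi(V(G)\setminus M(H))>cn$ for every piece $H$. So by (T2) there is a vertex $v$ with $\chi(N(v))>n$. Grouping the colour classes of an optimal colouring of $G[N(v)]$ gives $t$ disjoint sets, each with chromatic number more than $p$. Hence $N(v)$ contains $t$ disjoint pieces $H_1,\ldots,H_t$.

Every vertex of $M(v)$ with fewer than $t$ neighbours in $N(v)$ belongs to one of $M(H_1),\ldots,M(H_t)$. The remainder of $M(v)$ contains no piece, by (T3). Therefore $\chi(M(v))\le tp+p\le cn+p$, and (1) holds with $Z=\{v\}$.

\medskip
Induced subgraphs of $G$ satisfy the same hypotheses, so (1) holds for each of them. We may therefore apply \ref{tool}, with $cn+p$ in place of $p$. Since $3c\le w^{2c}$, it gives
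$$\chi(G)\le w^b(cn+p)\le 3cw^{b+c}p\le w^ap=w^{ak},$$
as required.\bbox

\section{Complete bipartite subgraphs}

Two standard facts go into the proof of \ref{tool}. The first is the Ramsey bound of Erd\H{o}s and Szekeres~\cite{ES}, together with the inequality $\binom{w+s-1}{s-1}\le w^s$.

\begin{thm}\label{ramsey}
Let $s\ge1$ and $w\ge2$ be integers. If $\omega(G)\le w$, then every set of $w^s$ vertices of $G$ includes a stable set of size $s$.
\end{thm}

The second comes from covering a graph by the non-neighbourhoods of a clique, as in Wagon~\cite{wagon} and in~\cite[3.3]{poly7}.

\begin{thm}\label{stable}
Let $j\ge0$ and $w\ge 2$ be integers. If $\omega(G)\le w$ and $\chi(G)>w^j$, then there is a stable set $I$ with $|I|=j$ and $\chi(M(I))\ge\chi(G)/w^j$.
\end{thm}
\Proof
This is clear for $j=0$, so let $j\ge1$. As $v$ ranges over a maximal clique, the sets $\{v\}\cup M(v)$ cover $V(G)$, so one of them has chromatic number at least $\chi(G)/w>1$. Since $v$ has no neighbour in that set, $\chi(M(v))\ge\chi(G)/w$. Apply induction to $G[M(v)]$, and add $v$ to the resulting stable set.\bbox

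The plan for \ref{tool} is to choose a set $W$ that is, in a suitable sense, a best approximation to a large clique. If $\chi(G)$ is large, we can improve $W$ by discarding a small part of it and adding $4s$ new sets. Improvement by exchange is also the principle behind the template method of~\cite{GST,poly7}; but here $W$ has no internal structure that must be maintained.

\bigskip
\noindent{\bf Proof of \ref{tool}.}\ \
Define
$$r=w^s,\qquad d=16sr,\qquad h=d(qs)^s,\qquad m=\max\bigl\{w^{qs},\ (q+1)h,\ (w(d+1))^s\bigr\}.$$
Since $w\ge2$, the number $m$ is at most a power of $w$ whose exponent depends only on $s$ and $q$. So it suffices to show that $\chi(G)<m^{8s+3}p$; suppose not. As $m\ge3$, we have
$$x/m-2mp\ge x/m^2\quad\text{whenever }x\ge m^3p.\eqno(*)$$
Call a vertex {\em close} to a set $T$ if it lies outside $T$ and has fewer than $r$ non-neighbours in $T$. The first hypothesis enters only through the following observation, taken from the proof of~\cite[3.4]{poly7}.

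\step{1}{Let $S$ be a stable set of size $s$, and let $T\subseteq N(S)$ with $|T|\le w(d+1)$. Then the set of vertices in $M(S)$ that are not close to $T$ has chromatic number at most $mp$.}
Such a vertex lies outside $T$, and so has at least $r$ non-neighbours in $T$. By \ref{ramsey}, it belongs to $M(S\cup S')$ for some stable $S'\subseteq T$ of size $s$. There are at most $|T|^s\le m$ choices of $S'$, and for each of them $S\cup S'$ induces $K_{s,s}$. So (1) holds.

\step{2}{If $A\subseteq V(G)$ and $\chi(A)\ge m^3p$, then there exist $T,B\subseteq A$ such that $|T|=d$, every vertex of $B$ is close to $T$, and $\chi(B)\ge\chi(A)/m^2$.}
Starting with $A$, apply the second hypothesis $h$ times, each time deleting the set just found. This gives disjoint sets $Z_1,\ldots,Z_h\subseteq A$, each of size at most $q$. Let $A'$ be the set of undeleted vertices of $A$ that have a neighbour in every $Z_i$. Then
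$$\chi(A')\ge\chi(A)-h(q+p)\ge\chi(A)-mp>m.$$
By \ref{stable} applied to $G[A']$, there is a stable set $I\subseteq A'$ of size $qs$ with $\chi(A\cap M(I))\ge\chi(A)/m-p$.

Every vertex of $I$ has a neighbour in $Z_i$, so some $z_i\in Z_i$ has at least $s$ neighbours in $I$. As $I$ has at most $(qs)^s=h/d$ subsets of size $s$, one of them, say $S$, has $d$ common neighbours among $z_1,\ldots,z_h$. Let $T$ consist of these $d$ vertices, and let $B$ be the set of vertices in $A\cap M(I)$ that are close to $T$. Since $M(I)\subseteq M(S)$, it follows from (1) and $(*)$ that $\chi(B)\ge\chi(A)/m-p-mp\ge\chi(A)/m^2$. So (2) holds.

\medskip
For $X\subseteq V(G)$, let $e(X)$ be the number of unordered pairs of distinct nonadjacent vertices in $X$, and let
$$f(X)=d|X|-e(X).$$
(Favaron~\cite{favaron} used this function, in the complement, to study multiple domination.) Choose $W\subseteq V(G)$ with $f(W)$ maximum. Deleting a vertex does not increase $f$, so every vertex of $W$ is nonadjacent to at most $d$ other vertices of $W$. By considering a maximal clique of $G[W]$, we see that $|W|\le w(d+1)$.

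Adding a vertex does not increase $f$ either, so every vertex outside $W$ has at least $d\ge r$ non-neighbours in $W$. By \ref{ramsey}, each such vertex belongs to $M(S)$ for some stable $S\subseteq W$ of size $s$. There are at most $|W|^s\le m$ such sets $S$, and so we may fix one with
$$\chi(M(S))\ge(\chi(G)-|W|)/m\ge\chi(G)/m-1.$$
Let $T_0=W\cap N(S)$. Then $|W\setminus T_0|\le s(d+1)$, and hence
$$f(T_0)\ge f(W)-sd(d+1).$$
Let $B_0$ be the set of vertices in $M(S)$ that are close to $T_0$. By (1) and $(*)$, $\chi(B_0)\ge\chi(G)/m^2\ge m^{8s+1}p$.

For $i=1,\ldots,4s$ in turn, apply (2) to $B_{i-1}$, obtaining $T_i,B_i\subseteq B_{i-1}$. This is possible because $\chi(B_{i-1})\ge m^{8s+3-2i}p\ge m^3p$. Since $B_0\supseteq B_1\supseteq\cdots$, each of the $d$ vertices of $T_i$ is close to each of $T_0,\ldots,T_{i-1}$; in particular, the sets $T_0,\ldots,T_{4s}$ are pairwise disjoint. Thus adding $T_i$ to $T_0\cup\cdots\cup T_{i-1}$ increases $f$ by at least
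$$d^2-\binom d2-4srd=\frac{d^2}{4}+\frac d2>\frac{d(d+1)}4.$$
Summing over $i$ gives $f(T_0\cup\cdots\cup T_{4s})>f(T_0)+sd(d+1)\ge f(W)$, contrary to the choice of $W$.\bbox

\section{Odd holes}

We quote two results. The first is a case of the strong perfect graph theorem~\cite{SPGT}, because an odd antihole is a five-hole or contains a four-hole.

\begin{thm}\label{perfect}
If $G$ has no four-hole and no odd hole, then $\chi(G)=\omega(G)$.
\end{thm}

The second is due to Scott and Seymour~\cite[1.4]{ind7}.

\begin{thm}\label{shortestodd}
Suppose that $\chi(N(v))\le n$ for every vertex $v$ of $G$, and let $C$ be a shortest odd hole of $G$. Then the set of vertices outside $C$ with a neighbour in $C$ has chromatic number at most $21n$.
\end{thm}

By \ref{reduction} with $s=2$ and $w=\omega(G)+2$, the next statement implies \ref{odd}.

\begin{thm}\label{oddtame}
The class consisting of the four-cycle and all odd cycles of length at least five is tame.
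\end{thm}
\Proof
Take $c=24$. Condition (T1) follows from \ref{perfect}. For (T2), let $H$ be a four-hole if there is one, and a shortest odd hole otherwise. Then $\chi(V(G)\setminus M(H))$ is at most $4n$ in the first case, and at most $21n+3\le24n$ in the second, by \ref{shortestodd}. For (T3), $G$ has no four-hole, so the neighbours in $N(v)$ of any vertex of $M(v)$ form a clique, and there are at most $w$ of them.\bbox

\section{Long holes}

Throughout this section $s\ge1$ and $\ell\ge4$ are fixed, and a hole is {\em long} when it has at least $\ell$ vertices. Condition (T1) will come from a theorem of Bonamy, Bousquet, Pilipczuk, Rz\k{a}\.zewski, Thomass\'e and Walczak~\cite{bonamy} (another proof is in~\cite[Section 5]{poly1}).

\begin{thm}\label{bonamy}
There is an integer $c_0$, depending only on $\ell$, such that for every integer $t\ge2$, every graph with no long hole and no $K_{t,t}$ subgraph (induced or not) has chromatic number at most $t^{c_0}$.
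\end{thm}

For (T2) we use a form of~\cite[5.3]{poly7}, with a slightly larger constant.

\begin{thm}\label{shortestlong}
Suppose that $\chi(N(v))\le n$ for every vertex $v$ of $G$, and let $C$ be a shortest long hole of $G$. Then $\chi(V(G)\setminus M(C))\le(\ell+3)n$.
\end{thm}
\Proof
Let $P$ be a subpath of $C$ with $\ell-1$ vertices, with ends $y,z$ and interior $P^*$, and let $G'=G[M(P^*)\cup\{y,z\}]$. Every induced path of $G'$ from $y$ to $z$ forms a long hole with $P$. So $C\setminus P^*$ is a shortest path of $G'$ from $y$ to $z$; let its vertices be $u_0,\ldots,u_j$ in order.

The vertices with a neighbour in $P$ include those of $P$, and can be coloured with $(\ell-1)n$ colours. Every other vertex outside $M(C)$ lies in $G'$ and is adjacent to some $u_i$; put it into a set $A_i$, for one such $i$. An edge between $A_i$ and $A_{i'}$ gives a walk of length three in $G'$ from $u_i$ to $u_{i'}$, and so $|i-i'|\le3$. Since $\chi(A_i)\le n$ for each $i$, grouping the indices modulo four shows that $\chi(A_0\cup\cdots\cup A_j)\le4n$.\bbox

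For (T3) we borrow from~\cite[5.4]{poly7} the idea that few vertices have many neighbours in an induced path of bounded length.

\begin{thm}\label{path}
Let $L=4s\ell$ and $w\ge2$. Let $G$ have $\omega(G)\le w$, no copy of $K_{s,s}$, and no long hole with at most $L+3$ vertices. If $v\in V(G)$ and $R$ is an induced path of $G[M(v)]$ with $L$ vertices, then some end of $R$ has fewer than $(Lw)^s$ neighbours in $N(v)$.
\end{thm}
\Proof
By \ref{ramsey}, every stable set of size $s$ has fewer than $w^s$ common neighbours. Any $2s$ vertices of $R$ include such a set, so fewer than $(Lw)^s$ vertices have at least $2s$ neighbours in $R$. Thus, if the statement fails, the two ends of $R$ have neighbours $x_1,x_2\in N(v)$ respectively (possibly equal), each with fewer than $2s$ neighbours in $R$.

The vertices of $R$ adjacent to $x_1$ or $x_2$ include both its ends, and divide it into fewer than $4s$ subpaths. One of these, say $P$, has length at least $\ell$. Let $y,z$ be the ends of $P$. The graph induced on $\{y,z,x_1,x_2,v\}$ is connected; let $Q$ be a shortest path in it from $y$ to $z$. The interior of $P$ is anticomplete to $\{x_1,x_2,v\}$, so $P\cup Q$ is a long hole with at most $L+3$ vertices, a contradiction.\bbox

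By \ref{reduction} with $w=\omega(G)+2$, the next statement implies \ref{bip}, and hence \ref{long}.

\begin{thm}\label{longtame}
The class consisting of $K_{s,s}$ and all cycles of length at least $\ell$ is tame.
\end{thm}
\Proof
If $G$ has no piece, then by \ref{ramsey} it has no $K_{t,t}$ subgraph with $t=w^s$, and so $\chi(G)\le w^{sc_0}$ by \ref{bonamy}. This gives (T1). If $H$ is a copy of $K_{s,s}$ and all neighbourhoods have chromatic number at most $n$, then $\chi(V(G)\setminus M(H))\le2sn$; together with \ref{shortestlong}, this gives (T2).

For (T3), let $L=4s\ell$, and choose $c\ge L+3$ with $2^{c-s}\ge L^s$, so that $w^c\ge(Lw)^s$. If $G$ has no piece with at most $c$ vertices, then it satisfies the hypotheses of \ref{path}. Every piece of $G[M(v)]$ is then a hole with more than $L+3$ vertices, and so contains an induced path with $L$ vertices. By \ref{path}, some end of this path has fewer than $w^c$ neighbours in $N(v)$.\bbox

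\end{document}
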